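\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\upO}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\GR}{\Gamma_{\RR}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lmod}{\ell^{\mathrm{mod}}_{\lambda,\nu,s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

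\title[Special values of model Rankin--Selberg periods]{Special values of model Rankin--Selberg periods: exact formulas and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frahm and Su constructed model Rankin--Selberg periods on spherical principal series of $\GL(n,\RR)\times\GL(m,\RR)$ and computed their values at the spherical vectors in four cases with $n\leq3$. We compute these values for all $m<n$. They are products of gamma factors and one Barnes integral in $n-m-1$ variables. The same formula holds, with different gamma factors, for the archimedean Rankin--Selberg integral of spherical Whittaker functions.

For a fixed representation of $\GL(n,\RR)$ we find an asymptotic formula which is uniform in all remaining parameters. It shows that the special value is non-zero for large parameters, and that it is not a quotient of gamma factors if $m\leq n-2$. For large generic parameters on $\GL(n,\RR)$ we find an oscillating asymptotic formula. It shows that for every $m\leq n-2$ the special value has infinitely many zeros on the unitary axis.
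\end{abstract}

\maketitle

\section*{Introduction}

Consider two Hecke--Maass cusp forms on $\GL(n)$ and $\GL(m)$, $m\leq n$, with Langlands parameters $\lambda$ and $\nu$. Their Rankin--Selberg period unfolds to an $L$-function times an archimedean integral $G_{\lambda,\nu}(s)$. Bernstein and Reznikov \cite{BR04} estimate periods of this kind by comparing them with explicit invariant forms on principal series. The first step of their method is to find the size of the explicit form at the spherical vectors, when one representation is fixed and the other one varies.

Frahm and Su \cite{FS} constructed such forms $\lmod$ for all $(n,m)$. They conjectured that on the unitary axis the special value $\lmod(\phi_\lambda\otimes\phi_\nu)$ has the same modulus as $G_{\lambda,\nu}(s)$, up to a constant, and they evaluated it for $(n,m)=(2,2)$, $(2,1)$, $(3,2)$ and $(3,1)$.

The cases $m=n$ and $m=n-1$ are now understood. Here $G_{\lambda,\nu}(s)$ is a quotient of gamma factors by Stade \cite{Sta01,Sta02}, and Li--Liu--Su--Sun \cite{LLSS} compared the Rankin--Selberg integrals with integrals over an open orbit. From this comparison Ditlevsen--Frahm \cite{DF} derived the special value for $m=n-1$. For $m=n-2$, Ishii--Stade \cite{IS13} expressed $G_{\lambda,\nu}(s)$ by a one-dimensional Barnes integral; see \cite{HM89} for $(3,1)$. For $m\leq n-3$ we are not aware of a corresponding formula. The conjecture by itself then equates two unknown quantities and says nothing about their size.

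In this paper we compute both quantities and study their size. Put $r=n-m-1$ and $\mu_j=s+\nu_j$. We obtain the following results.

\begin{itemize}
\item For all $m<n$, both $G_{\lambda,\nu}(s)$ and $\lmod(\phi_\lambda\otimes\phi_\nu)$ are explicit quotients of gamma factors times the entire function
$$ \calE(\lambda,\mu)=\frac1{(4\pi\ii)^r}\int\frac{\prod_{k,i}\GR(z_k-\lambda_i)}{\prod_{k,j}\GR(z_k+\mu_j)\prod_{k<l}\GR(z_k-z_l)}\,\calM(z)\,dz_1\cdots dz_r. $$
Here $\calM$ is an explicit bounded series which depends only on $r$ (Theorems \ref{thm:G} and \ref{thm:model}). In particular the conjecture holds for all $m<n$.
\item For $m\leq n-2$ we give an asymptotic formula for $\calE(\lambda,\mu)$ as $\mu\to\infty$ with $\Re\mu_j\geq0$. There is no condition on the direction of $\mu$ or on the relative sizes of its entries, and $\lambda$ may grow like a small power of $\|\mu\|$ (Theorem \ref{thm:saddle}). For example, for fixed imaginary $\lambda,\nu$ and $s=\frac12+\ii t$ with $|t|\to\infty$,
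$$ \log|\lmod(\phi_\lambda\otimes\phi_\nu)|=-\tfrac{\pi}{4}m(m+1)|t|-(1+o(1))\tfrac{m+2}{2}\sin\big(\tfrac{\pi}{m+2}\big)\big(4\pi^2|t|^m\big)^{\frac1{m+2}}. $$
\item For large generic imaginary $\lambda$, the function $\calE$ is asymptotically a sum of $n!/(m+1)!$ quotients of gamma factors (Theorem \ref{thm:residues}). It has infinitely many zeros on the unitary axis whenever $m\leq n-2$ (Corollary \ref{cor:zeros}). So no lower bound for the special value can hold for all $\lambda$.
\end{itemize}

We do not treat the values of $\lambda$ between these two regimes, nor the second step of the Bernstein--Reznikov method.

The exact formula comes from a two-sided version of Stade's identity (Proposition \ref{prop:twosided}), followed by Whittaker inversion on $\GL(r)$. For $n=3$ the two-sided identity is Bump's double Mellin transform \cite{Bum84}. In general it is an archimedean counterpart of the integrals of Yan--Zhang \cite{YZ} for products of two Rankin--Selberg $L$-functions. We prove it with Baxter operators, which Gerasimov--Lebedev--Oblezin \cite{GLO} used to prove Stade's identities. The passage from $G_{\lambda,\nu}(s)$ to the model period is a short reduction to \cite{LLSS}. The asymptotic formula in $\mu$ rests on the fact that the $r$ coordinates of the saddle point have $r$ different orders of magnitude.

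\subsection*{Structure of the paper} Section \ref{sec:prelim} introduces the two invariant forms. They are evaluated in Sections \ref{sec:G} and \ref{sec:model}. Sections \ref{sec:saddle} and \ref{sec:residues} contain the asymptotic formulas. The known facts about Whittaker functions that we use are stated in Appendix \ref{app}.

\section{Rankin--Selberg integrals and model periods}\label{sec:prelim}

We write $\ii=\sqrt{-1}$ and $\GR(z)=\pi^{-z/2}\Gamma(z/2)$. Logarithms and powers are principal, and $\|\cdot\|$ is the maximum norm. Implied constants may depend on $n$.

\subsection{Principal series and Whittaker functions}

Let $G_k=\GL(k,\RR)$, embedded in larger groups as the upper left block. Let $P_k$ be the subgroup of upper triangular matrices, $N_k$ its unipotent radical and $w_k$ the antidiagonal permutation matrix. For $\lambda\in\CC^k$, the group $G_k$ acts by right translation on
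$$ I_\lambda=\Big\{v\in C^\infty(G_k):v(pg)=\prod_i|p_{ii}|^{\lambda_i+\rho_i}v(g)\text{ for }p\in P_k\Big\},\qquad\rho_i=\tfrac{k+1}2-i. $$
The spherical vector $\phi_\lambda\in I_\lambda$ equals $1$ on $\upO(k)$.

Put $\psi(u)=\exp(2\pi\ii\sum u_{i,i+1})$. The Jacquet integral
$$ W_v(g)=\int_{N_k}v(w_kug)\overline{\psi(u)}\,du $$
converges absolutely for $\Re\lambda_1>\dots>\Re\lambda_k$ and continues holomorphically in $\lambda$. Define $W'_v$ in the same way with $\overline\psi$ in place of $\psi$. We view $a\in\RR_+^k$ as a diagonal matrix and put $d^\times a=\prod 2\,da_i/a_i$. Then
\begin{equation}\label{eq:completed}
 W_{\phi_\lambda}(a)=W'_{\phi_\lambda}(a)=e(\lambda)\,a^\rho\,\calW_\lambda(a),\qquad e(\lambda)=\prod_{i<j}\GR(1+\lambda_i-\lambda_j)^{-1},
\end{equation}
where $\calW_\lambda$ is the completed Whittaker function described in Appendix \ref{app}.

\subsection{Rankin--Selberg integrals}

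From now on $1\leq m\leq n-1$, $\lambda\in\CC^n$, $\nu\in\CC^m$, and
$$ r=n-m-1,\qquad\mu_j=s+\nu_j,\qquad L(\lambda,\mu)=\prod_{i=1}^n\prod_{j=1}^m\GR(\lambda_i+\mu_j). $$
The \emph{unitary axis} is the set where $\lambda,\nu$ are imaginary and $\Re s=\frac12$.

Let $Y\subseteq N_n$ be the unipotent radical of the standard parabolic subgroup of type $(m+1,1,\dots,1)$. Let $H=YG_m$, with the character $\chi_s(uh)=\overline{\psi(u)}|\det h|^{s-\frac{n-m}2}$, and let $Y$ act trivially on $I_\nu$. For large $\Re s$ put
$$ Z_s(v\otimes v')=\int_{N_m\backslash G_m}W_v(h)W'_{v'}(h)|\det h|^{s-\frac{n-m}2}\,dh\qquad(v\in I_\lambda,\ v'\in I_\nu). $$
By \cite[Theorems 2.1 and 2.3]{Jac09}, $Z_s/L(\lambda,\mu)$ is entire in $s$ and is a continuous form. It lies in
\begin{equation}\label{eq:Hom}
 \Hom_H(I_\lambda\widehat\otimes I_\nu\otimes\chi_s,\CC).
\end{equation}
This space has dimension at most one if $I_\lambda$ and $I_\nu$ are irreducible \cite{SZ12,CS15}. By the Iwasawa decomposition, $Z_s(\phi_\lambda\otimes\phi_\nu)$ is a positive constant multiple of
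\begin{equation}\label{eq:DefG}
 G_{\lambda,\nu}(s)=2^{-m}e(\lambda)e(\nu)\int_{\RR_+^m}\calW_\lambda(a,1,\dots,1)\calW_\mu(a)\,d^\times a,
\end{equation}
which is the function studied in \cite{FS}.

\subsection{Model periods}

Let $p_{i_1,\dots,i_k}$ be the minor of an $n\times n$ matrix formed from the last $k$ rows and the columns $i_1,\dots,i_k$. The kernel $K(g,h)$ of \cite{FS} on $G_n\times H$ is the value at $gh^{-1}$ of
$$ \prod_{k=1}^n|p_{1,\dots,k}|^{\alpha_k}\prod_{j=1}^m|p_{1,\dots,j-1,m+1}|^{\beta_j}\exp\Big(-2\pi\ii\sum_{k=m+1}^{n-1}\frac{p_{1,\dots,k-1,k+1}}{p_{1,\dots,k}}\Big), $$
where
\begin{gather*}
 \alpha_j=\lambda_{n-j}+\mu_j-1,\qquad\beta_j=-\lambda_{n-j+1}-\mu_j\qquad(j\leq m),\\
 \alpha_k=\lambda_{n-k}-\lambda_{n-k+1}-1\quad(m<k<n),\qquad\alpha_n=\tfrac{n-1}2-\lambda_1.
\end{gather*}
The exponents are such that $K(g,h)v(g)v'(h)\chi_s(h)$ is a density on
$$ X=P_n\backslash G_n\times YP_m\backslash H. $$
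The model period is its integral,
$$ \lmod(v\otimes v')=\int_{\upO(n)\times\upO(m)}K(g,h)v(g)v'(h)\,d(g,h). $$
It converges on the non-empty open set $\Omega$ of parameters for which $\alpha_1,\dots,\alpha_{n-1},\beta_1,\dots,\beta_m$ have positive real parts. By \cite{FS} it extends to a meromorphic family of elements of \eqref{eq:Hom}. Note that on $\Omega$ the real parts of the $\lambda_i$, and those of the $\nu_j$, are strictly decreasing.

\section{Evaluation of $G_{\lambda,\nu}(s)$}\label{sec:G}

\subsection{The Barnes integral}

Let $r\geq1$ and $z\in\CC^r$. For $d\in\ZZ^{r-1}$ put $d_0=d_r=0$ and $Q(d)=\frac12\sum_{k=1}^r(d_k-d_{k-1})^2$. Define $c_0=1$, $c_d=0$ if some $d_k<0$, and otherwise
\begin{equation}\label{eq:recursion}
 \Big(Q(d)+\frac12\sum_{k=1}^{r-1}d_k(z_k-z_{k+1})\Big)c_d=\sum_{k=1}^{r-1}c_{d-e_k},
\end{equation}
where $e_k$ are the standard basis vectors. The Harish-Chandra series of the Toda system is
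$$ \calM(z;b)=\sum_dc_d\prod_{k=1}^{r-1}\Big(\frac{\pi b_k}{b_{k+1}}\Big)^{2d_k}\qquad(b\in\RR_+^r), $$
and we put $\calM(z)=\calM(z;1,\dots,1)$. Thus $\calM=1$ for $r=1$, and $\calM(z)={}_0F_1(1+\frac{z_1-z_2}2;\pi^2)$ for $r=2$.

\begin{lemma}\label{lem:M}
Let $z$ satisfy either $\Re z_1\geq\dots\geq\Re z_r$, or $-1\leq\Re z_k\leq\frac14$ for all $k$. Then, uniformly in $z$ and locally uniformly in $b$, the series converges and
$$ \calM(z;b)=1+O\Big(\sum_{k<r}(1+|z_k-z_{k+1}|)^{-1}\Big). $$
\end{lemma}

\begin{proof}
In the first case the factor in front of $c_d$ in \eqref{eq:recursion} has real part at least $Q(d)$. In the second case it has real part at least $\frac38Q(d)$, because
$$ \sum_kd_k(z_k-z_{k+1})=\sum_k(z_k+\tfrac38)(d_k-d_{k-1}),\qquad|\Re z_k+\tfrac38|\leq\tfrac58. $$
Let $M_p$ be the sum of the $|c_d|$ with $\sum d_k=p$. Since $Q$ is positive definite, $M_p\ll p^{-2}M_{p-1}$. Finally $M_1=\sum_k|1+\frac12(z_k-z_{k+1})|^{-1}$.
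\end{proof}

Now define
\begin{equation}\label{eq:DefE}
\begin{gathered}
 \calF(z)=\prod_{k=1}^r\frac{\prod_{i=1}^n\GR(z_k-\lambda_i)}{\prod_{j=1}^m\GR(z_k+\mu_j)}\prod_{1\leq k<l\leq r}\frac1{\GR(z_k-z_l)},\\
 \calE(\lambda,\mu)=\frac1{(4\pi\ii)^r}\int_{\Re z_k=\sigma_k}\calF(z)\calM(z)\,dz,
\end{gathered}
\end{equation}
where $\sigma_1\geq\dots\geq\sigma_r>\max_i\Re\lambda_i$. For $r=0$ we put $\calE=1$.

Each $z_k$ occurs in $n$ gamma factors of the numerator and in $m+r-1=n-2$ of the denominator. By Stirling's formula, $\calF$ is therefore bounded by a polynomial times $\exp(-\frac\pi2\sum|\Im z_k|)$, locally uniformly in $\Re z$, $\lambda$ and $\mu$. Hence the integral converges absolutely, does not depend on the $\sigma_k$, and is entire in $(\lambda,\mu)$.

\subsection{A two-sided Stade identity}

\begin{proposition}\label{prop:twosided}
Let $r\geq1$, fix $\lambda,\nu$, and let $\Re z_1=\dots=\Re z_r=\sigma$. If $\Re s$ and $\sigma$ are large, then
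$$ \int_{\RR_+^m}\int_{\RR_+^r}\calW_\lambda(a,1,b)\calW_\mu(a)\calW_{-z}(b)\,d^\times b\,d^\times a=L(\lambda,\mu)\prod_{k=1}^r\frac{\prod_{i=1}^n\GR(z_k-\lambda_i)}{\prod_{j=1}^m\GR(z_k+\mu_j)}. $$
\end{proposition}

\begin{proof}
Call the integral $J(\lambda,\mu)$. For real parameters all integrands below are positive, so the computation is justified by Tonelli's theorem and proves convergence. Since $|\calW_\lambda|\leq\calW_{\Re\lambda}$, it is then valid for complex parameters too.

We use induction on $m$ with $r$ fixed. For $m=0$ the claim is Stade's identity \eqref{eq:Stade}. Let $m\geq1$, $\lambda=(\lambda',\lambda_n)$ and $\mu=(\mu',\mu_m)$. In the notation \eqref{eq:bracket}, formula \eqref{eq:Givental} writes $\calW_\lambda(a,1,b)$ as the integral over $(u,v)\in\RR_+^m\times\RR_+^r$ of
$$ [a_1,u_1,\dots,a_m,u_m,1,v_1,b_1,\dots,v_r,b_r]\Big(\frac{\det a\det b}{\det u\det v}\Big)^{\lambda_n}\calW_{\lambda'}(u,v). $$
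We integrate over $a$ by \eqref{eq:Baxter} and over $b$ by \eqref{eq:Baxter2}. This gives
$$ J(\lambda,\mu)=\prod_j\GR(\lambda_n+\mu_j)\prod_k\GR(z_k-\lambda_n)\cdot J', $$
where
$$ J'=\iint[u_m,1,v_1]\,\calW_{\lambda'}(u,v)\calW_\mu(u)\calW_{-z}(v)\,d^\times u\,d^\times v. $$
Next we expand $\calW_\mu(u)$ by \eqref{eq:Givental}, and we expand $\prod_k\GR(z_k+\mu_m)\calW_{-z}(v)$ by \eqref{eq:Baxter2} with $x=\mu_m$. Then $\prod_k\GR(z_k+\mu_m)J'$ becomes the integral over $u$, $v$, $a\in\RR_+^{m-1}$ and $b\in\RR_+^r$ of
$$ [u_1,a_1,\dots,a_{m-1},u_m,1,v_1,b_1,\dots,v_r,b_r]\Big(\frac{\det u\det v}{\det a\det b}\Big)^{\mu_m}\calW_{\lambda'}(u,v)\calW_{\mu'}(a)\calW_{-z}(b). $$
The integral over $(u,v)$ is \eqref{eq:Baxter} in rank $n-1$, at the point $(a,1,b)$. Therefore
$$ \prod_k\GR(z_k+\mu_m)\cdot J'=\prod_{i<n}\GR(\lambda_i+\mu_m)\cdot J(\lambda',\mu'), $$
which completes the induction.
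\end{proof}

\subsection{Inversion}

\begin{theorem}\label{thm:G}
For all $1\leq m\leq n-1$ and all $\lambda,\nu$ we have, as meromorphic functions of $s$,
$$ G_{\lambda,\nu}(s)=2^{-m}e(\lambda)e(\nu)\,L(\lambda,\mu)\,\calE(\lambda,\mu). $$
\end{theorem}

\begin{proof}
For $r=0$ this is \eqref{eq:Stade}, so let $r\geq1$. We may assume that $\Re s$ is large. Put
$$ F(b)=\int_{\RR_+^m}\calW_\lambda(a,1,b)\calW_\mu(a)\,d^\times a. $$
Let $y_1,\dots,y_{n-1}$ be the quotients of consecutive entries of $(a,1,b)$. Then $\det a=\prod_{i\leq m}y_i^i$ and $(\det b)^{-1}=\prod_{i>m}y_i^{n-i}$. Given $B>0$, the estimate \eqref{eq:gauge} shows that for large $\Re s$ and $\sigma$
$$ \calW_\lambda(a,1,b)\calW_\mu(a)(\det b)^{-\sigma}\ll\prod_i\min(y_i,y_i^{-1})^B. $$
So $F(b)(\det b)^{-\sigma}$ is continuous and square integrable, and its Whittaker transform is given by Proposition \ref{prop:twosided}. The inversion formula \eqref{eq:Plancherel} reads
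\begin{equation}\label{eq:inverted}
 F(b)=\frac{L(\lambda,\mu)}{r!\,(4\pi\ii)^r}\int_{\Re z_k=\sigma}\prod_k\frac{\prod_i\GR(z_k-\lambda_i)}{\prod_j\GR(z_k+\mu_j)}\cdot\frac{\calW_z(b)}{\prod_{k\neq l}\GR(z_k-z_l)}\,dz.
\end{equation}
By \eqref{eq:Hashizume}, the integrand is the sum of the $r!$ functions obtained from $\calF(z)b^z\calM(z;b)$ by permuting the $z_k$. By Lemma \ref{lem:M} the integral converges absolutely and locally uniformly in $b$. Both sides of \eqref{eq:inverted} are thus continuous, and the equality holds at every point. The $r!$ terms have the same integral, so $F(1,\dots,1)=L(\lambda,\mu)\calE(\lambda,\mu)$.
\end{proof}

For $r=1$ this is the formula of Ishii--Stade \cite{IS13}.

\section{Special values of model periods}\label{sec:model}

Put
$$ \gamma(\lambda,\mu)=\prod_{i+j>n}\frac{\GR(1-\lambda_i-\mu_j)}{\GR(\lambda_i+\mu_j)}. $$
This product involves only $\mu$ and $\lambda^0=(\lambda_{r+1},\dots,\lambda_n)$. It is also the product attached to the pair $(m+1,m)$ and the parameters $(\lambda^0,\mu)$.

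We use the following form of \cite[Lemma 1.1 and Theorem 1.6(b)]{LLSS}, rewritten for upper triangular Borel subgroups. The group $G_m$ has a unique open orbit on $P_{m+1}\backslash G_{m+1}\times P_m\backslash G_m$ and acts freely on it. There is an $x\in\GL(m+1,\ZZ)$ such that $(x,1)$ represents this orbit, over $\RR$ and over every other local field. If $\Re(\lambda_i+\mu_j)$ is positive for $i+j\leq n$ and less than $1$ for $i+j>n$, as is the case on $\Omega$, then
\begin{equation}\label{eq:LLSS}
 \int_{G_m}v_0(xh)v'(h)|\det h|^{s-\frac12}\,dh=\gamma(\lambda,\mu)\,Z_s(v_0\otimes v')\qquad(v_0\in I_{\lambda^0},\ v'\in I_\nu).
\end{equation}

\begin{theorem}\label{thm:model}
For all $1\leq m\leq n-1$ there is a constant $C>0$, depending only on $n$, $m$ and the Haar measures, such that
$$ \lmod(\phi_\lambda\otimes\phi_\nu)=C\,e(\lambda)e(\nu)\prod_{i+j\leq n}\GR(\lambda_i+\mu_j)\prod_{i+j>n}\GR(1-\lambda_i-\mu_j)\cdot\calE(\lambda,\mu) $$
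as meromorphic functions of $(\lambda,\nu,s)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:G} it suffices to show that $\lmod=C'\gamma(\lambda,\mu)Z_s$ at generic points of $\Omega$, with a constant $C'>0$. Let
$$ w=\begin{pmatrix}0&w_r\\1_{m+1}&0\end{pmatrix}, $$
so that $w_n=ww_{m+1}$ and $wg=\diag(1_r,g)w$ for $g\in G_{m+1}$. The group $wYw^{-1}$ is the unipotent radical opposite to the standard parabolic subgroup of type $(1,\dots,1,m+1)$. Hence $(g,u)\mapsto wgu$ identifies $P_{m+1}\backslash G_{m+1}\times Y$ with an open subset of $P_n\backslash G_n$ of full measure. It follows that the $H$-orbit of $(wx,1)$ in $X$ is free, open and of full measure.

We claim that $K(wx,1)=1$. The minors $p_{1,\dots,k}(wx)$ and $p_{1,\dots,j-1,m+1}(wx)$ are, up to sign, values at $x$ of minors which are relative invariants for $P_{m+1}\times P_m$. Since $(x,1)$ lies in the open orbit in every characteristic, these integers are $\pm1$. For $k\geq m+1$, column $k+1$ of $wx$ vanishes in the last $k$ rows, so the exponential factor is $1$. This proves the claim. Since $K$ is right $H$-invariant, pulling back the density from $X$ to $H$ gives
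\begin{equation}\label{eq:orbit}
 \lmod(v\otimes v')=C'\int_{G_m}\int_Yv(wxuh)v'(h)\overline{\psi(u)}|\det h|^{s-\frac{n-m}2}\,du\,dh.
\end{equation}

Choose $\varphi\in C_c^\infty(Y)$ with $\int\varphi\overline\psi=1$. For $v_0\in I_{\lambda^0}$ let $v\in I_\lambda$ be supported in $P_nwG_{m+1}Y$ and given by $v(wgu)=|\det g|^{-r/2}v_0(g)\varphi(u)$. Conjugation by $h\in G_m$ preserves $\psi|_Y$ and has Jacobian $|\det h|^r$ on $Y$. So for $g\in G_{m+1}$ with $|\det g|=1$,
$$ \int_Yv(wguh)\overline{\psi(u)}\,du=|\det h|^{r/2}v_0(gh). $$
Integrating this against $\overline\psi$ over $g\in w_{m+1}N_{m+1}$ gives $W_v(h)=|\det h|^{r/2}W_{v_0}(h)$, and hence $Z_s(v\otimes v')=Z_s(v_0\otimes v')$. Taking $g=x$ instead, we obtain from \eqref{eq:orbit} and \eqref{eq:LLSS}
$$ \lmod(v\otimes v')=C'\gamma(\lambda,\mu)Z_s(v_0\otimes v')=C'\gamma(\lambda,\mu)Z_s(v\otimes v'). $$
For spherical $v_0,v'$ and generic parameters this number is non-zero by \eqref{eq:Stade}. Since \eqref{eq:Hom} is generically one-dimensional, the two forms agree.
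\end{proof}

For $(n,m)=(3,1)$ this is the value found in \cite{FS}. Since $|\gamma(\lambda,\mu)|=1$ on the unitary axis, we also obtain the conjecture of \cite{FS} for $m<n$.

\begin{corollary}\label{cor:conj}
For all $1\leq m\leq n-1$ we have $|\lmod(\phi_\lambda\otimes\phi_\nu)|=2^mC\,|G_{\lambda,\nu}(s)|$ on the unitary axis.
\end{corollary}

\section{Special values for large $\nu$ and $s$}\label{sec:saddle}

From now on $m\leq n-2$, so that $r\geq1$.

\subsection{The asymptotic formula}

Put $g(R)=\prod_j(1+|\mu_j|/R)$, and define $R_1,\dots,R_r>0$ successively by
\begin{equation}\label{eq:scales}
 R_1\cdots R_{k-1}R_k^{k+1}=g(R_k).
\end{equation}
As $g$ is non-increasing, each equation has exactly one solution.

\begin{lemma}\label{lem:scales}
As $\|\mu\|\to\infty$ we have $R_k\gg\|\mu\|^{\frac2{(k+1)(k+2)}}$ and $R_{k+1}/R_k\to0$.
\end{lemma}

\begin{proof}
Clearly $R_1^3\geq\|\mu\|$. So eventually $g(R_1)=R_1^2>2^m$, which forces $R_1\leq\|\mu\|$. Suppose that $1<R_k\leq\|\mu\|$. By \eqref{eq:scales},
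$$ R_{k+1}^{k+2}R_k^{-k}=g(R_{k+1})/g(R_k). $$
This forces $R_{k+1}<R_k$. The right side then lies between $\frac12R_k/R_{k+1}$ and $(R_k/R_{k+1})^m$. Hence $R_{k+1}^{k+3}\geq\frac12R_k^{k+1}$ and $R_{k+1}^{m+k+2}\leq R_k^{m+k}$, and the lemma follows by induction.
\end{proof}

Put $\eta(z)=\frac z2\log\frac z{2\pi e}$. For $\Re z\geq0$ and $z\to\infty$, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
 \GR(z)\sim(4\pi/z)^{1/2}e^{\eta(z)},\qquad\frac{\GR'}{\GR}(z)=\frac12\log\frac z{2\pi}+o(1).
\end{equation}
So the phase of $\calF$ is
$$ S(z)=\sum_{k,i}\eta(z_k-\lambda_i)-\sum_{k,j}\eta(z_k+\mu_j)-\sum_{k<l}\eta(z_k-z_l). $$
Its critical points $\zeta$ are the solutions of the $r$ equations
\begin{equation}\label{eq:critical}
 \sum_i\log(\zeta_k-\lambda_i)+\sum_{l<k}\log(\zeta_l-\zeta_k)-\sum_j\log(\zeta_k+\mu_j)-\sum_{l>k}\log(\zeta_k-\zeta_l)=2k\log2\pi.
\end{equation}
Let $\theta=\frac\pi2(1-\frac1n)$ and $\Sigma=\{x\in\CC^\times:|\arg x|\leq\theta\}$.

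\begin{theorem}\label{thm:saddle}
There is a constant $A>1$, depending only on $n$, with the following property. Let
$$ \Re\mu_j\geq0\quad(1\leq j\leq m),\qquad\|\mu\|\to\infty,\qquad\|\lambda\|/R_r\to0. $$
Then eventually \eqref{eq:critical} has exactly one solution $\zeta\in\Sigma^r$ with $A^{-1}R_k\leq|\zeta_k|\leq AR_k$ for all $k$, and
$$ \calE(\lambda,\mu)=(1+o(1))\,\calF(\zeta)\prod_{k=1}^r(4\pi h_k)^{-1/2},\qquad h_k=\frac{m+k+1}{\zeta_k}-\sum_{j=1}^m\frac1{\zeta_k+\mu_j}. $$
The error tends to zero uniformly as $\|\mu\|^{-1}+\|\lambda\|/R_r\to0$.
\end{theorem}

In particular, if $\lambda$ stays in a compact set, the special value is non-zero on the unitary axis as soon as $\max_j|s+\nu_j|$ is large.

\subsection{Saddle points in one variable}

\begin{lemma}\label{lem:one}
Let $m+2\leq N\leq n$ and $c\in\CC$ with $|\Im c|\leq(N-m-2)\frac\pi2$. For $1\leq j\leq m$ let $p_j\geq0$, $\Re q_j\geq0$ and $p_j+|q_j|=1$. On $\Re x>0$ put
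$$ f(x)=N\log x-\sum_j\log(p_jx+q_j)+c, $$
and let $\varphi$ be a primitive of $f$.
\begin{enumerate}
\item The function $f$ has exactly one zero $\omega$ in $\Sigma$. It is an interior point, $|\log|\omega||$ is bounded in terms of $n$ and $|c|$, and $\Re(\omega f'(\omega))\geq2$.
\item There are $\kappa>0$ and a compact smooth arc $\gamma\subseteq\Sigma$ through $\omega$, from the lower to the upper boundary ray of $\Sigma$, on which $\Re(\varphi(x)-\varphi(\omega))\leq-\kappa|x-\omega|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\pm\arg x\geq\theta$ we have
\begin{equation}\label{eq:slope}
 \pm\Im f(x)\geq N\theta-(N-2)\tfrac\pi2\geq\tfrac\pi2.
\end{equation}
On $\Sigma$ we have $|p_jx+q_j|\asymp p_j|x|+|q_j|$, and the latter lies between $1$ and $|x|$. Hence $\Re f\geq2\log|x|-O(1+|c|)$ for $|x|\geq1$, and $\Re f\leq2\log|x|+O(1+|c|)$ for $|x|\leq1$. We can therefore choose $0<a<b$, depending only on $n$ and a bound for $|c|$, such that on $\Sigma$ we have $\Re f<0$ for $\Re x\leq a$ and $\Re f>0$ for $\Re x\geq b$.

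The right, upper, left and lower sides of the trapezoid $D=\{x\in\Sigma:a\leq\Re x\leq b\}$ are mapped by $f$ into the right, upper, left and lower open half planes. By the argument principle $f$ has exactly one zero $\omega$ in $D$.

Let $\vartheta=\arg\omega$ and $\vartheta_j=\arg(p_j\omega+q_j)$. Then $N\vartheta=\sum\vartheta_j-\Im c$. So $\vartheta$ is the mean of $N$ angles in $[-\frac\pi2,\frac\pi2]$, among which are the $\vartheta_j$ and two zeros. By concavity of the cosine, $N\cos\vartheta\geq2+\sum\cos\vartheta_j$. Moreover $p_j|\omega|\cos\vartheta\leq|p_j\omega+q_j|\cos\vartheta_j$, because $\Re q_j\geq0$. Therefore
$$ \Re(\omega f'(\omega))\geq N-\sum_j\frac{p_j|\omega|}{|p_j\omega+q_j|}\geq\frac2{\cos\vartheta}\geq2. $$

(2) Consider the two paths of steepest descent of $\Re\varphi$ issuing from $\omega$. They are trajectories of $\dot x=-\overline{f(x)}$. As $D$ contains no other critical point, both reach $\partial D$, and we stop them there. The flow points inward on the vertical sides, so they end on the boundary rays of $\Sigma$. Together with $\omega$ they form a smooth arc $\gamma$. The required inequality holds on $\gamma$ since $f'(\omega)\neq0$.

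It remains to see that the two ends lie on different rays. Suppose that both lie on the upper one, and prolong $\gamma$ from each end by a vertical ray pointing upward. The resulting simple curve bounds a region $U$ in the strip $a\leq\Re x\leq b$, and $\Im x$ is bounded below on $U$. By \eqref{eq:slope}, $\Re\varphi$ decreases along the two rays and tends to $-\infty$ at infinity in $U$. The maximum principle gives $\Re\varphi\leq\Re\varphi(\omega)$ on $U$. This is impossible, because $\Re\varphi$ increases in both directions normal to $\gamma$ at $\omega$. The lower ray is excluded in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:saddle}}

We first prove the theorem up to a sign. For this it suffices to show that every sequence of parameters as in the theorem has a subsequence along which the assertions hold. So we may assume that the limits
$$ p_{kj}=\lim\frac{R_k}{R_k+|\mu_j|},\qquad q_{kj}=\lim\frac{\mu_j}{R_k+|\mu_j|} $$
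exist.

\emph{The critical point.} Put $z_k=R_kx_k$. By Lemma \ref{lem:scales} and \eqref{eq:scales},
\begin{equation}\label{eq:limit}
 2\frac{\partial S}{\partial z_k}\longrightarrow(m+k+1)\log x_k-\sum_j\log(p_{kj}x_k+q_{kj})+\sum_{l<k}\log x_l-2k\log2\pi,
\end{equation}
locally uniformly on $\{\Re x_1,\dots,\Re x_r>0\}$. The limiting system is triangular. We apply Lemma \ref{lem:one} for $k=1,\dots,r$ in turn, with
$$ N=m+k+1,\qquad c=\sum_{l<k}\log\omega_l-2k\log2\pi, $$
and obtain $f_k$, $\varphi_k$, $\omega_k$ and $\gamma_k$. Thus the limiting system has exactly one zero $\omega$ in $\Sigma^r$. It is interior and non-degenerate, and $A^{-1}<|\omega_k|<A$ for a constant $A$ depending only on $n$. By locally uniform convergence and the inverse function theorem, $\zeta$ eventually exists and is unique. Moreover $\zeta_k/R_k\to\omega_k$ and $R_kh_k\to f_k'(\omega_k)$.

\emph{The contour.} Let $C_k$ consist of the arc $\zeta_k+R_k(\gamma_k-\omega_k)$ and of the vertical rays going down from its lower end and up from its upper end. On $C_k$ we have $\Re z_k\asymp R_k$. So the $C_k$ lie in disjoint vertical strips, ordered from right to left, and all poles of $\calF$ lie to their left. By Lemma \ref{lem:M} we may integrate over $\prod C_k$ in \eqref{eq:DefE}, and $\calM\to1$ uniformly there. The argument of every gamma factor involving $z_k$ has real part $\gg R_k$ on this contour. Hence \eqref{eq:Stirling} applies uniformly.

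\emph{The arcs.} Let every $z_k=\zeta_k+\delta_k$ lie on its arc. The function $S$ is a sum of functions of at most two variables, and $\partial_k\partial_lS=O(1/R_k)$ for $k<l$. Therefore
$$ S(z)-S(\zeta)=\sum_k\big(S(\zeta+\delta_ke_k)-S(\zeta)\big)+O\Big(\sum_{k<l}\frac{|\delta_k\delta_l|}{R_k}\Big). $$
The error is $o(\sum|\delta_k|^2/R_k)$, since $R_l/R_k\to0$. The $k$-th summand and $\frac12R_k(\varphi_k(\omega_k+\delta_k/R_k)-\varphi_k(\omega_k))$ both vanish to second order at $\delta_k=0$. By \eqref{eq:limit} their second derivatives differ by $o(1/R_k)$ on the convex hull of the arc. Hence
\begin{equation}\label{eq:phase}
 S(z)-S(\zeta)=\sum_k\frac{R_k}2\Big(\varphi_k\Big(\omega_k+\frac{\delta_k}{R_k}\Big)-\varphi_k(\omega_k)\Big)+o\Big(\sum_k\frac{|\delta_k|^2}{R_k}\Big).
\end{equation}
The square roots in \eqref{eq:Stirling} change by bounded factors along the arcs, and by factors $1+o(1)$ if all $\delta_k=O(R_k^{1/2})$. By Lemma \ref{lem:one}(2) there is thus a $\kappa'>0$ with
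\begin{equation}\label{eq:gauss}
 |\calF(z)|\ll|\calF(\zeta)|\exp\Big(-\kappa'\sum_k|\delta_k|^2/R_k\Big).
\end{equation}
Parametrize the $k$-th arc by the arc length from $\zeta_k$ divided by $R_k^{1/2}$. By \eqref{eq:phase}, \eqref{eq:gauss} and dominated convergence, the arcs contribute
$$ (1+o(1))\calF(\zeta)\prod_k\frac{R_k^{1/2}}{4\pi\ii}\int\exp\big(\tfrac14f_k'(\omega_k)u^2\big)\,du=\pm(1+o(1))\calF(\zeta)\prod_k(4\pi h_k)^{-1/2}. $$
Here $u$ runs over the line through $0$ parallel to the tangent of $\gamma_k$ at $\omega_k$.

\emph{The rays.} On the upper ray of $C_k$ we have $\arg(z_k-\lambda_i)\geq\theta-o(1)$. The arguments of the other $n-2$ gamma factors involving $z_k$ lie in the right half plane. By \eqref{eq:Stirling},
$$ \frac{\partial\log|\calF|}{\partial\Im z_k}\leq-\frac12\Big(n\theta-(n-2)\frac\pi2\Big)+o(1)=-\frac\pi4+o(1), $$
wherever the other variables lie on their contours. The lower ray is symmetric. So integrating $|\calF|$ along a ray gives at most a constant times its value at the end of the arc. By \eqref{eq:gauss}, the parts of $\prod C_k$ on which some variable lies on a ray contribute $o(|\calF(\zeta)|\prod R_k^{1/2})$. This is negligible, as $|h_k|\asymp1/R_k$.

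\emph{The sign.} For small $\delta$, consider the connected set of parameters with $\Re\mu_j\geq0$, $\|\mu\|>1/\delta$ and $\|\lambda\|<\delta R_r$. On it $\zeta$ is continuous, by uniqueness. By Lemma \ref{lem:one}(1) we have $\Re(\zeta_kh_k)>0$, so $h_k\notin(-\infty,0]$. Hence the quotient of $\calE$ by the asserted main term is continuous, and we have shown that it is close to $1$ or to $-1$. Take $\lambda=0$, $\nu=0$ and $s$ large and real. Then $\zeta$ is real by uniqueness, so the main term is positive. Also $\calE>0$, by Theorem \ref{thm:G} and the positivity of the integrand in \eqref{eq:DefG}. The sign is therefore $+$. \qed

\subsection{Parameters of comparable size}

\begin{corollary}\label{cor:size}
Fix $\lambda\in(\ii\RR)^n$. Let $(\nu,s)$ vary on the unitary axis with $s+\nu_j=\frac12+\ii t_j$ and $|t_1|\asymp\dots\asymp|t_m|\asymp T\to\infty$. Then
\begin{multline*}
 \log|\lmod(\phi_\lambda\otimes\phi_\nu)|=-\frac\pi4\Big((m+1)\sum_j|t_j|-\sum_{j<k}|t_j-t_k|\Big)\\
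 -(1+o(1))\frac{m+2}2\cos\Big(\frac{\pi\sum_j\sgn t_j}{2(m+2)}\Big)\big(4\pi^2|t_1\cdots t_m|\big)^{\frac1{m+2}}.
\end{multline*}
\end{corollary}

\begin{proof}
Here $R_1\asymp T^{m/(m+2)}=o(T)$, and the first equation in \eqref{eq:critical} gives
$$ \zeta_1\sim(4\pi^2)^{\frac1{m+2}}\prod_j\mu_j^{\frac1{m+2}}. $$
From $\eta(z)=z\eta'(z)-\frac z2$ and $\sum_k\zeta_k\partial_kS(\zeta)=0$ we obtain
$$ S(\zeta)+r\sum_j\eta(\mu_j)=-\sum_kk\zeta_k-\frac12\sum_{k,j}\mu_j\log\Big(1+\frac{\zeta_k}{\mu_j}\Big)+O(\log T)=-\frac{m+2}2\zeta_1+o(R_1). $$
So Theorem \ref{thm:saddle} gives $\log|\calE|=\frac\pi4r\sum|t_j|-\frac{m+2}2\Re\zeta_1+o(R_1)$. The other factors in Theorem \ref{thm:model} contribute $-\frac\pi4n\sum|t_j|+\frac\pi4\sum_{j<k}|t_j-t_k|+O(\log T)$. Finally $n-r=m+1$.
\end{proof}

Consider any product of an exponential $e^{cs}$, a rational function and factors $\Gamma(as+b)^{\pm1}$ with $a\in\RR$. At $s=\frac12+\ii t$, $t\to+\infty$, the logarithm of its modulus is $c't+O(\log t)$. By the corollary, if $m\leq n-2$ and $\lambda,\nu$ are imaginary, then neither the special value nor $G_{\lambda,\nu}(s)$ is such a product.

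\section{Special values for large $\lambda$}\label{sec:residues}

For a tuple $I=(i_1,\dots,i_r)$ of distinct elements of $\{1,\dots,n\}$ put
$$ \calR_I=\prod_{k=1}^r\frac{\prod_{i\notin\{i_k,\dots,i_r\}}\GR(\lambda_{i_k}-\lambda_i)}{\prod_{j=1}^m\GR(\lambda_{i_k}+\mu_j)}. $$

\begin{theorem}\label{thm:residues}
Let $\varepsilon>0$, $T\geq2$, $\lambda_i=\ii\xi_i$ and $\mu_j=\frac12+\ii t_j$ with $\xi_i,t_j\in[-T,T]$. Suppose that $|\xi_i-\xi_{i'}|\geq\varepsilon T$ for $i\neq i'$, and that each $|\xi_i+t_j|$ is either zero or at least $\varepsilon T$. Then
$$ \calE(\lambda,\mu)=\sum_I\calR_I+O_\varepsilon\Big(\frac{\log T}{\sqrt T}\max_I|\calR_I|\Big). $$
\end{theorem}

\begin{proof}
For bounded $x$, away from the poles, we have $|\GR(x+\ii y)|\asymp(1+|y|)^{\frac{x-1}2}e^{-\pi|y|/4}$. The resulting upper bound for $1/\GR$ also holds near the poles. So the exponential part of $|\calF(z)|$ is $e^{\pi P(\Im z)/4}$, where
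$$ P(y)=\sum_{k,j}|y_k+t_j|-\sum_{k,i}|y_k-\xi_i|+\sum_{k<l}|y_k-y_l|. $$
For $|y_k|>T$ the slope of $P$ in $|y_k|$ is at most $-2$. Hence $P$ has a maximum $P^*$, and
\begin{equation}\label{eq:tail}
 P(y)\leq P^*-2\sum_k\max(|y_k|-T,0).
\end{equation}

Among the maximizers of $P$ choose $y$ with $\sum y_k^2$ largest. Suppose that some $y_k$ is not among the $\xi_i$, or equals another $y_l$, or equals some $-t_j$. Then $P$ is convex in the $k$-th variable near $y_k$. It is therefore locally constant in that variable, which contradicts the choice of $y$. So $y=(\xi_{i_1},\dots,\xi_{i_r})$ with distinct indices and with $\xi_{i_k}+t_j\neq0$ for all $k,j$. It follows that
\begin{equation}\label{eq:maxR}
 \max_I|\calR_I|\asymp_\varepsilon B:=T^{-\frac{r(n-1)}2+\frac{rm}4+\frac{r(r-1)}4}e^{\pi P^*/4}.
\end{equation}

In \eqref{eq:DefE} we move each contour from $\Re z_k=\frac14$ to $\Re z_k=-1$, as Lemma \ref{lem:M} allows. The only poles crossed are at $z_k=\lambda_i$, and $\GR$ has residue $2$ at $0$. If a residue is taken in every variable, repeated indices contribute zero because $1/\GR(0)=0$. Distinct indices contribute
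$$ \calR_I\calM(\lambda_{i_1},\dots,\lambda_{i_r})=\calR_I\big(1+O_\varepsilon(T^{-1})\big). $$

In each remaining term, the variables $z_k$ with $k$ in a non-empty set $J$ run over $\Re z_k=-1$, and residues are taken in the others. By \eqref{eq:tail} we may restrict to $|\Im z_k|\leq2T$. We bound the exponential part by $e^{\pi P^*/4}$ and compare the powers of $T$ with those in $B$. For $k\in J$, the factors involving only $z_k$ give
$$ T^{\frac{3m}4}\int_{-2T}^{2T}\prod_i(1+|y-\xi_i|)^{-1}\,dy\ll_\varepsilon T^{-\frac{n-1}2+\frac m4}\cdot T^{-\frac r2}\log T. $$
The factor $1/\GR(z_k-z_l)$ gives $O(T^{(1-\Re z_k+\Re z_l)/2})$, since this exponent is non-negative. Relative to $B$, these factors cost $T^{(r+1-2k)/2}$ for each $k\in J$. The term is therefore
$$ \ll_\varepsilon B\prod_{k\in J}\big(T^{\frac12-k}\log T\big)\ll B\,T^{-\frac12}\log T. $$
Together with \eqref{eq:maxR} this proves the theorem.
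\end{proof}

\begin{corollary}\label{cor:zeros}
For every $1\leq m\leq n-2$ there are infinitely many $\lambda\in(\ii\RR)^n$ with $\sum\lambda_i=0$ such that $\lmod(\phi_\lambda\otimes\phi_\nu)=G_{\lambda,\nu}(s)=0$ at $\nu=0$, $s=\frac12$.
\end{corollary}

\begin{proof}
Choose $x\in\RR^n$ with $x_{n+1-i}=-x_i$, whose first $\lfloor n/2\rfloor$ entries lie in $(0,1]$ and are linearly independent over $\mathbb Q$. Let $\lambda=\ii Tx$. The function $\calE$ is symmetric in $\lambda$ and satisfies $\overline{\calE(\lambda,\mu)}=\calE(\overline\lambda,\overline\mu)$. So $E(T)=\calE(\lambda,\mu)/B$ is real. By Theorem \ref{thm:residues} and \eqref{eq:Stirling},
$$ E(T)=\sum_{I\in\mathcal I}A_I\,e^{\ii(a_IT\log T+b_IT)}+o(1),\qquad a_I=\sum_{k=1}^rk\,x_{i_k}, $$
with constants $A_I\neq0$ and $b_I\in\RR$. Here $\mathcal I$ consists of the tuples for which $(Tx_{i_k})_k$ maximizes $P$ and has no zero entry. This set is independent of $T$, non-empty, and stable under permutations of the entries. By linear independence all $a_I$ are non-zero.

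The largest $a_I$ belongs to only one tuple $I^*$. Indeed, it requires $x_{i_1}<\dots<x_{i_r}$, and such a tuple can be recovered from $a_I$ as follows. Go through the positive entries $u$ of $x$ in decreasing order, and let $p,\dots,q$ be the positions not yet filled. The coefficient of $u$ in $a_I$ is $0$, $q$, $-p$ or $q-p>0$, according as neither of $\pm u$, only $u$, only $-u$, or both occur. These four values are distinct.

Consequently the mean value of $E(T)$ as $T\to\infty$ is zero, while that of $E(T)e^{-\ii(a_{I^*}T\log T+b_{I^*}T)}$ is $A_{I^*}\neq0$. If $E$ were eventually of one sign, then $|E|$ would have mean value zero, a contradiction. So $E$ has arbitrarily large zeros. The remaining factors in Theorems \ref{thm:G} and \ref{thm:model} are finite on the unitary axis.
\end{proof}

\appendix

\section{Integral formulas}\label{app}

For positive $x_1,\dots,x_p$ write
\begin{equation}\label{eq:bracket}
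 [x_1,\dots,x_p]=\exp\Big(-\pi\sum_{i=1}^{p-1}x_i^2/x_{i+1}^2\Big).
\end{equation}
The function $\calW_\lambda$ in \eqref{eq:completed} is $a^\lambda$ in rank one. In rank $k$ it is given by Givental's recursion \cite{Giv97} (see \cite{IS07,GLO} for its relation to the Jacquet integral):
\begin{equation}\label{eq:Givental}
 \calW_{(\lambda',x)}(a)=\int_{\RR_+^{k-1}}[a_1,u_1,a_2,\dots,u_{k-1},a_k]\Big(\frac{\det a}{\det u}\Big)^x\calW_{\lambda'}(u)\,d^\times u.
\end{equation}
It is entire and symmetric in $\lambda$, positive for real $\lambda$, and $|\calW_\lambda|\leq\calW_{\Re\lambda}$. Adding $c$ to every $\lambda_i$ multiplies it by $(\det a)^c$, and $\calW_{-\lambda}(a)=\calW_\lambda(a_k^{-1},\dots,a_1^{-1})$. For each $\lambda$ there is a $d>0$ such that for all $N$, with $y_i=a_i/a_{i+1}$ (see \cite[Section 3]{Jac09}),
\begin{equation}\label{eq:gauge}
 \calW_\lambda(a)\ll_{\lambda,N}a_k^{\Re\sum\lambda_i}\prod_{i<k}y_i^{-d}(1+y_i)^{-N}.
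\end{equation}

The Baxter operator identities of \cite{GLO} are
\begin{align}
 \int_{\RR_+^k}[u_1,a_1,\dots,u_k,a_k]\Big(\frac{\det u}{\det a}\Big)^x\calW_\lambda(u)\,d^\times u&=\prod_i\GR(x+\lambda_i)\,\calW_\lambda(a),\label{eq:Baxter}\\
 \int_{\RR_+^k}[a_1,u_1,\dots,a_k,u_k]\Big(\frac{\det a}{\det u}\Big)^x\calW_\lambda(u)\,d^\times u&=\prod_i\GR(x-\lambda_i)\,\calW_\lambda(a).\label{eq:Baxter2}
\end{align}
Each holds when the arguments of its gamma factors have positive real parts.

For $\lambda\in\CC^{k+1}$ and $z\in\CC^k$, Stade's identity \cite[Theorem 3.4]{Sta01} is
\begin{equation}\label{eq:Stade}
 \int_{\RR_+^k}\calW_{-\lambda}(a,1)\calW_z(a)\,d^\times a=\int_{\RR_+^k}\calW_\lambda(1,b)\calW_{-z}(b)\,d^\times b=\prod_{i,j}\GR(z_j-\lambda_i).
\end{equation}
The integrals converge absolutely after a sufficiently large real number is added to all $z_j$.

The Whittaker transform $\widehat F(z)=\int F(b)\calW_{-z}(b)\,d^\times b$ extends to a unitary map from $L^2(\RR_+^r,d^\times b)$ onto the symmetric square integrable functions on $(\ii\RR)^r$, for the measure appearing in the inversion formula (see \cite{Koz15})
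\begin{equation}\label{eq:Plancherel}
 F(b)=\frac1{r!\,(4\pi\ii)^r}\int_{(\ii\RR)^r}\widehat F(z)\calW_z(b)\,\frac{dz}{\prod_{k\neq l}\GR(z_k-z_l)}.
\end{equation}

Finally, if the $z_k$ are distinct and have the same real part, Hashizume's expansion \cite{Has82} (see also \cite{IS07}) reads
\begin{equation}\label{eq:Hashizume}
 \calW_z(b)=\sum_{z'}\prod_{k<l}\GR(z'_l-z'_k)\;b^{z'}\calM(z';b),
\end{equation}
where $z'$ runs over the $r!$ permutations of $z$ and $b^z=\prod b_k^{z_k}$.

\end{document}
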